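\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{defn}[theorem]{Definition}}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title[Ergodic components of slap maps]{The number of ergodic components of convex polygonal slap maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slap map of a polygon sends each boundary point along the inner normal to the next boundary point. For every $d$ we determine how many ergodic absolutely continuous invariant probabilities the slap map of a convex $d$-gon can have. The maximum is $1,2,3,5$ for $d=3,4,5,6$, and it is $d$ for all $d\ge7$. Every positive integer up to the maximum occurs on an open set of polygons.
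\end{abstract}
\maketitle

\section{Introduction}

A piecewise expanding map of the interval has finitely many ergodic absolutely continuous invariant probabilities (acip's), at most one for each discontinuity~\cite{LY78}. For maps of geometric origin one would like to know how many really occur. We answer this question for the slap maps of convex polygons.

Let $P$ be a convex polygon. If $x\in\partial P$ is not a vertex, the inner normal at $x$ meets $\partial P$ again at a point $\psi(x)$. The map $\psi=\psi_P$ is the \emph{slap map} of $P$. It is piecewise affine, and it is expanding unless one of these chords is normal to $\partial P$ at both ends. We write $\CC_d$ for the set of convex $d$-gons without such a chord, and $n(P)$ for the number of ergodic acip's of $\psi_P$.

Slap maps were introduced by Markarian, Pujals and Sambarino~\cite{MPS} as limits of billiards with contracting reflection laws. Del Magno, Lopes Dias, Duarte and Gaiv\~ao~\cite{DLDG14} observed that $n(P)\le d$. They proved that $n(P)=1$ for triangles and for the regular pentagon, and that $n(P)=d$ for the regular $d$-gon with $d\ge7$ odd. They also constructed convex $3k$-gons with $k$ ergodic acip's, and reported numerical evidence for quadrilaterals with two. In later work they studied the stability of $n(P)$ and its relation to billiards~\cite{DLDG17,DLDG21}. To our knowledge, the maximum of $n(P)$ on $\CC_d$ was not known for $d=5$ or for any even $d$.

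Our main results are the next two theorems. Define
\[
N(3)=1,\quad N(4)=2,\quad N(5)=3,\quad N(6)=5,\quad N(d)=d\ \text{ for } d\ge7 .
\]

\begin{theorem}\label{th:upper}
Every $P\in\CC_d$ satisfies $n(P)\le N(d)$.
\end{theorem}

\begin{theorem}\label{th:lower}
For all $d\ge3$ and $1\le k\le N(d)$ there is a non-empty open set of convex $d$-gons with $n(P)=k$.
\end{theorem}

Thus the threshold $d=7$ found in~\cite{DLDG14} depends neither on parity nor on symmetry: a convex $d$-gon with $d$ ergodic acip's exists if and only if $d\ge7$. We do not consider non-convex polygons.

By~\cite[Theorems 1.1 and 1.2]{DLDG21}, for every $P$ in a residual set of convex $d$-gons there is $\delta>0$ with the following property. If a polygon is $\delta$-close to $P$, and a contracting reflection law is a $C^2$ embedding with Lipschitz constant less than $\delta$, then the billiard has exactly $n(P)$ ergodic Sinai-Ruelle-Bowen (SRB) measures. This gives the following consequence.

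\begin{corollary}
For a generic convex $d$-gon and every sufficiently contracting reflection law of this kind, the billiard has at most $N(d)$ ergodic SRB measures. Each of the values $1,\dots,N(d)$ occurs on an open set of $d$-gons.
\end{corollary}

In Section~\ref{sec:maps} we recall the ergodic theory that we need, and derive an inequality that holds whenever a vertex has an acip to itself. Theorem~\ref{th:upper} is proved in Section~\ref{sec:five} for $d\le5$ and in Section~\ref{sec:six} for $d=6$. Section~\ref{sec:examples} contains the constructions that prove Theorem~\ref{th:lower}.

\section{Slap Maps as Piecewise Expanding Maps}\label{sec:maps}

On each open side of $P\in\CC_d$, the map $\psi$ is an orientation reversing homeomorphism onto an open arc. If it sends an interval of a side $A$ into a side $S$, we write $A\to S$ and call this a \emph{step}. Its slope is $-1/\cos\varphi$, where $\varphi=\varphi(A,S)\in(0,\pi/2)$ is the angle between the lines of $A$ and $S$. Each step between $A$ and $S$ multiplies the distance $r$ from the common point of these lines by $1/\cos\varphi$. So an orbit bouncing between two sides drifts from their \emph{near} endpoints towards their \emph{far} endpoints. At an acute vertex, $\psi$ extends to a local homeomorphism fixing the vertex.

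\subsection{Attractors}

We use the following classical facts.

\begin{theorem}[Lasota and Yorke~\cite{LY73}, Li and Yorke~\cite{LY78}]\label{th:LY}
The map $\psi$ has finitely many ergodic acip's, and every acip is a convex combination of them. Their supports are finite unions of non-degenerate closed arcs and have pairwise disjoint interiors. The averages of the iterates of any absolutely continuous probability converge to an acip.
\end{theorem}

We call these supports \emph{attractors}. They are forward invariant.

A side $S$ \emph{sees} a vertex $v$ if $\psi(x)=v$ for an interior point $x$ of $S$, the \emph{foot} of $v$ on $S$. In that case $v$ is \emph{visible}. If two sides meet at a non-acute vertex, then there is no step between them, and neither sees an endpoint of the other. The next lemma is the argument of~\cite{LY78}, adapted to polygons.

\begin{lemma}\label{lem:count}
If $n(P)\ge2$, then every attractor has a visible non-acute vertex in its interior.
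\end{lemma}

\begin{proof}
Take an open arc without vertices in the attractor, which is a proper subset of $\partial P$. As long as its images contain no non-acute vertex, they are open arcs in the attractor whose lengths grow geometrically. So some first image contains a non-acute vertex. Its preimage in the previous arc is not a vertex, because acute vertices are fixed.
\end{proof}

In particular $n(P)\le d$, which is Theorem~\ref{th:upper} for $d\ge7$.

\subsection{Solitary vertices}

A \emph{walk} is a finite sequence of consecutive steps. Its \emph{weight} is $\prod\cos\varphi$ and its \emph{cost} is $\frac12\sum\varphi^2$, both taken over its steps. If the weight is $w$, then
\begin{equation}\label{eq:cost}
\text{cost}\le-\log w\le(1-w)/\sqrt w .
\end{equation}
We often use the concavity of $\log\cos$, for instance in the form $\cos x\cos y\le\cos^2\frac{x+y}2$.

\begin{defn}
A visible non-acute vertex $v$ is \emph{solitary} if it lies in the interior of an attractor $\Lambda(v)$, and this interior contains no acute vertex and no other visible vertex.
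\end{defn}

Let $A$ and $A'$ be the sides at a solitary vertex $v$. Remove all vertices from $\intr\Lambda(v)$, and let $I_A\subset A$ be the component adjacent to $v$. Let $m$ be the first time at which $\psi^m(I_A)$ contains a vertex. Every vertex in this arc is visible, so
\[
v\in\psi^m(I_A)\subset I_A\cup\{v\}\cup I_{A'} .
\]
We call $I_A,\dots,\psi^{m-1}(I_A)$ the \emph{$A$-branch} of $v$. It follows a walk $A\to\dots\to S_A$, where $S_A$ sees $v$. The next lemma extends the familiar condition $1/\lambda+1/\lambda'\ge1$ on the slopes of a piecewise affine Lorenz map.

\begin{lemma}\label{lem:weights}
There is $S\in\{S_A,S_{A'}\}$ such that the weights of the walks
\[
S\to A\to\dots\to S_A\qquad\text{and}\qquad S\to A'\to\dots\to S_{A'}
\]
have sum at least $1$.
\end{lemma}

\begin{proof}
For $S\in\{S_A,S_{A'}\}$ let $\ell(S)=|I_A|\cos\varphi(S,A)+|I_{A'}|\cos\varphi(S,A')$, which is the length of the orthogonal projection of $I_A\cup I_{A'}$ on the line of $S$. Let $p_A$ be the weight of $A\to\dots\to S_A$. The last interval of the branch has length $|I_A|/p_A$, so $|I_A|\le p_A\ell(S_A)$, and likewise for $A'$. Choose $S$ with the larger value of $\ell$, and substitute these two bounds into the formula for $\ell(S)$.
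\end{proof}

We call these the \emph{$A$-walk} and the \emph{$A'$-walk} of $v$. They are closed if only one side sees $v$.

\begin{lemma}\label{lem:three}
Suppose that all non-acute vertices are solitary. Then no branch is confined to two non-adjacent sides.
\end{lemma}

\begin{proof}
Suppose that the $A$-branch of $v$ stays in $A\cup S$. Then $v$ is the far endpoint of $A$, and $I_A$ contains the segment $r(v)\cos^2\varphi\le r<r(v)$ of $A$. Of the near endpoints of $A$ and $S$, let $u$ be one with the larger value of $r$. Points of $A\cup S$ close to $u$ bounce between $A$ and $S$ until they fall into that segment. Hence $u$ is not acute, and $\Lambda(u)=\Lambda(v)$. This is impossible, since $u\ne v$.
\end{proof}

\section{Polygons with at Most Five Sides}\label{sec:five}

A triangle has at most one non-acute vertex. In a quadrilateral, a vertex with two non-acute neighbours is not visible, so at most two vertices are both visible and non-acute. Lemma~\ref{lem:count} therefore proves Theorem~\ref{th:upper} for $d=3$ and $d=4$. It also covers pentagons with two or more acute angles. We treat the other pentagons in turn.

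\subsection{Pentagons without acute angles}

The following inequality will also be used for hexagons.

\begin{lemma}\label{lem:trig}
Let $x_1,\dots,x_5\ge0$ have sum $\pi$. Put $c_i=\cos x_i$ and $L=\cos^2(\frac{x_1+x_5}2)\,c_2c_3c_4$. Suppose that $x_i+x_{i+1}\le\pi/2$ for all $i$ modulo $5$. Then one of
\[
F=\max(c_1^2c_2^2,L)+\max(c_3^2c_4^2,L),\qquad F'=\max(c_5^2c_4^2,L)+\max(c_3^2c_2^2,L)
\]
is less than $1$.
\end{lemma}

\begin{proof}
By concavity, $L\le\cos^536\dg<0.347$. Also $\cos^426\dg<0.653$ and $\cos^238\dg<0.621$. If $s,t\le90\dg$ and $s+t=135\dg$, then $u=\cos\frac{s-t}2\ge\cos22.5\dg$, and so
\[
\cos^4\tfrac s2+\cos^4\tfrac t2=\tfrac14\Bigl(3+4u\cos67.5\dg-\tfrac{2u^2-1}{\sqrt2}\Bigr)<0.98 .
\]
Suppose that $F,F'\ge1$. If $c_1^2c_2^2+c_3^2c_4^2\ge1$, the last estimate gives $x_5>45\dg$. Otherwise one of these two products exceeds $0.653$. Then the corresponding two angles have sum less than $52\dg$, and $x_5>38\dg$. The same holds for $F'$ and $x_1$. Hence $c_1^2,c_5^2<0.621$.

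Since $x_1+x_5\le90\dg$, the first alternative cannot hold for both $F$ and $F'$. By symmetry we may therefore assume that $c_3^2c_4^2+L\ge1$. Put $s=x_3+x_4<52\dg$ and $y=\cos^2\frac s2$. Then $L\le y\cos^3(128\dg/3)<0.398\,y$, so $y>0.82$. Both $x_2$ and $x_5$ are at least $90\dg-s$, whence $c_2^2,c_5^2\le4y(1-y)<0.591$. Moreover $c_3^2+c_4^2\le2y$. Thus $F'\le\max\bigl(8y^2(1-y),\,0.591+L\bigr)<1$, a contradiction.
\end{proof}

\begin{proposition}
If $P\in\CC_5$ has no acute angle, then $n(P)\le3$.
\end{proposition}

\begin{proof}
Label the sides $e_0,e_2,e_4,e_1,e_3$ in cyclic order, and let $V_j=e_{j-1}\cap e_{j+1}$. The only steps are $e_j\to e_{j\pm1}$, and only $e_j$ can see $V_j$. The angles $x_j=\varphi(e_{j-1},e_j)$ have sum $\pi$, and $x_j+x_{j+1}$ is the exterior angle at $V_j$.

Suppose that $n(P)\ge4$. By Lemma~\ref{lem:count}, either four vertices are solitary, or all five are visible and at least three are solitary. In both cases we can rotate the labels so that $V_1,\dots,V_4$ are visible and $V_2,V_3$ are solitary. Since $V_1$ and $V_3$ are visible, the walks of $V_2$ begin with $e_2\to e_1\to e_0$ and $e_2\to e_3\to e_4$. Each has to return to $e_2$, either backwards or around the cycle. So Lemma~\ref{lem:weights} gives $F\ge1$. In the same way $V_3$ gives $F'\ge1$, contradicting Lemma~\ref{lem:trig}.
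\end{proof}

\subsection{Pentagons with one acute angle}

Here the weights alone do not suffice. We use them to determine the dynamics, and then reach a contradiction from a geometric identity.

\begin{proposition}
If $P\in\CC_5$ has exactly one acute angle, then $n(P)\le3$.
\end{proposition}

\begin{proof}
Suppose that $n(P)=4$. Let the vertices be $O,P_1,Q_1,Q_2,P_2$ in cyclic order, with $O$ acute. The sides are $L_i=OP_i$, $M_i=P_iQ_i$ and $E=Q_1Q_2$. Throughout, $\{i,j\}=\{1,2\}$.

By Lemma~\ref{lem:count}, the vertices $P_i,Q_i$ are visible and lie in the interiors of four different attractors. Only $L_i$ can see $Q_j$, so $\psi(L_i)$ covers $L_j$ and $M_j$. An attractor containing a neighbourhood of $O$ would therefore contain all the sides $L_i$ and $M_i$. Hence the four non-acute vertices are solitary.

Let $|E|=1$ and $|M_i|=t_i$. Let $\frac\pi2+\gamma_i$ be the interior angle at $Q_i$, and $\theta_i=\beta_i+\gamma_i$ the exterior angle at $P_i$. Put
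\[
s_i=\sin\beta_i,\quad b_i=\beta_i-\gamma_j,\quad c=\gamma_1+\gamma_2,\quad B_i=\cos b_i,\quad C=\cos c .
\]
Then $\theta_i=b_i+c$, and the angle at $O$ is $2h=\beta_1+\beta_2=b_1+c+b_2<\pi/2$. Parametrize $L_i$ by the distance from $P_i$. The foot of $Q_j$ is at
\[
\sigma_i=s_i-t_i\cos\theta_i>0,
\]
so $\beta_i>0$, and the interval $(0,\sigma_i)$ is mapped into $E$. The possible steps, in either direction, and their weights are
\[
L_iE:\ s_i,\qquad L_iM_j:\ B_i,\qquad M_1M_2:\ C,\qquad L_1L_2:\ \cos2h .
\]
Put $\mu=s_1s_2\le\sin^2h<\frac12$ and $\rho=B_1CB_2\le e^{-2h^2/3}<\cos h$. A walk from $L_1$ to $L_2$ has weight at most $D=\max(\cos2h,\mu,\rho)<\cos h$.

Since $E$ is mapped into $L_1\cup L_2$, we can choose the indices so that one of the following holds.
\begin{itemize}
\item[(A)] $E$ sees $O$, and $\beta_2\le\beta_1$.
\item[(B)] $E$ is mapped into $L_1$.
\end{itemize}

\smallskip
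\noindent\emph{Step 1. Let $i=1$, or let $i=2$ in case (A). The $M_i$-walk of $Q_i$ visits exactly the sides $L_j,M_i,M_j$. It has weight $w_i>0.64$ and cost at most $\mu$. Moreover $M_i$ sees $P_j$, $b_j>0$, $\gamma_j\le s_i/2$ and $b_i\ge\beta_i/2$.}

The $E$-walk of $Q_i$ begins with $L_j\to E\to L_i$, so its weight is at most $\mu D$. Hence $w_i\ge1-\mu D>0.64$ and $w_i>D^2$. The second inequality shows that the $M_i$-walk avoids $L_i$.

If this walk visited $E$, it would contain $L_j\to E\to L_j$, and $w_i\le s_j^2B_j^2$. For $i=1$ this is impossible, because $s_2^2<\frac12$ in case (A) and there is no step $E\to L_2$ in case (B). For $i=2$ we use $b_1\ge\beta_1/2$, obtained below for $i=1$. It gives
\begin{equation}\label{eq:1627}
s_1^2B_1^2\le\sin^2\beta_1\cos^2(\beta_1/2)\le16/27<0.64 .
\end{equation}
So the walk avoids $E$, and by Lemma~\ref{lem:three} it visits $M_j$. Thus $M_i$ is mapped into both $M_j$ and $L_j$, and it sees $P_j$.

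A return to $M_i$ through $M_j$ moves points away from $Q_i$. A return through $L_j$ must then move them towards $Q_i$, which means that $b_j>0$. By \eqref{eq:cost}, the cost is at most $\mu D/\sqrt{w_i}\le\mu$. In particular
\[
\tfrac12(\beta_j+\gamma_j)^2\le b_j^2+c^2\le s_i\beta_j,
\]
so $\gamma_j\le\sqrt{2s_i\beta_j}-\beta_j\le s_i/2$, and $b_i\ge\beta_i/2$.

\smallskip
\noindent\emph{Step 2. Case (A) holds, and $\theta_1,\theta_2<\pi/4$.}

We have $b_1,b_2>0$ in both cases. We first show that the inequalities
\begin{equation}\label{eq:Q}
1-B_j^2C^2\le\mu\rho\qquad(j=1,2)
\end{equation}
imply $\theta_1,\theta_2<\pi/4$. By \eqref{eq:cost} they give $b_j^2+c^2\le\mu B_i$. Write $y=(b_1+b_2)/2=(0.8+z)h$. By convexity,
\[
(0.8+5z^2)h^2=y^2+c^2\le\sin^2h\cos y .
\]
If $h\ge0.6$, this yields $0.8+5z^2\le0.886\cos(0.48+0.6z)\le0.786+0.25|z|$, which has no solution. So $h<0.6$. Now $\theta_j^2\le2\mu B_i\le2h^2$ gives $b_i=2h-\theta_j\ge0.58h$. Hence $\theta_j^2\le2\sin^2h\cos(0.58h)<0.6<(\pi/4)^2$.

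In case (A) we have $\cos2h\le\rho$, and $\rho>0.64>\mu$ because $B_j^2C^2\ge w_i$. So $D=\rho$, and \eqref{eq:Q} follows from $w_i\ge1-\mu D$.

Now assume (B). The normal to $E$ at $Q_2$ meets $L_1$ at distance at least $\cot\beta_1$. It meets the line of $L_2$ no earlier, at distance $t_2\sin\theta_2/s_2<\tan\theta_2$. Therefore
\begin{equation}\label{eq:B}
\beta_1+\theta_2>\pi/2,\qquad\text{and so}\qquad\cos2h<\sin\gamma_2\le s_1/2 .
\end{equation}

Suppose that $\psi^2$ sends the points of $E$ near $Q_2$ into $L_2$. Then the $E$-walk of $Q_2$ has weight at most $s_1^2\cos2h$. This is less than $s_1^2/2$, and less than $s_1^2\cos\beta_1<0.39$. Consider the $M_2$-walk of $Q_2$.
\begin{itemize}
\item If it contains a step between $L_1$ and $L_2$, or the steps $L_2\to E\to L_1$, its weight is less than $\frac12$.
\item Otherwise, if it visits $E$, its weight is at most $16/27$ by \eqref{eq:1627}.
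\item Otherwise it visits $M_1$ by Lemma~\ref{lem:three}, and its weight is at most $B_1^2C^2\le\cos^4(\beta_1/2)\le1-s_1^2/2$.
\end{itemize}
Each possibility contradicts Lemma~\ref{lem:weights}.

So $\psi(E)$ lies in the part of $L_1$ between $P_1$ and the foot of $P_2$. Since $b_1>0$, so does $\psi(M_2)\cap L_1$. Since $b_2>0$, the set $\psi(M_1)\cap L_2$ lies between $P_2$ and the foot of $P_1$. It follows that no branch contains a step between $L_1$ and $L_2$, and that both branches of $P_j$ end on $M_i$. In particular $M_2$ sees $P_1$. The walks of $P_2$ are thus closed, and begin with $M_1\to L_2\to E\to L_1$ and $M_1\to M_2\to L_1$. Their weights are at most $\mu\rho$ and $B_1^2C^2$. The walks of $Q_1$ have weights at most $\mu\rho$ and $B_2^2C^2$. So \eqref{eq:Q} holds, and $\beta_1+\theta_2<\pi/2$. This contradicts \eqref{eq:B}.

\smallskip
\noindent\emph{Step 3. The $M_i$-walk of $Q_i$ visits $L_j$ only at its two ends, and $w_i<1-\mu/2$.}

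By Step 1, $b_i^2+c^2\le h^2$. For positive $x,y,z$, the Cauchy--Schwarz inequality gives
\[
4h^2\le(x^{-1}+y^{-1}+z^{-1})(xb_j^2+yc^2+zb_i^2).
\]
A further visit to $L_j$ would give $2b_j^2+c^2\le h^2$. With $(x,y,z)=(10,12,7)$ we would get $4h^2\le3.92h^2$. If $w_i\ge1-\mu/2$, then $b_j^2+c^2\le-\log(1-\mu/2)\le0.58h^2$. With $(x,y,z)=(5,8,3)$ we would get $4h^2\le3.89h^2$.

\smallskip
\noindent\emph{Step 4. Write $G_i=\psi(M_j)\cap L_i=(0,v_i)$ and $W_i=(\sigma_i,v_i)$. All points of $W_i$ but one are eventually mapped into $\Lambda(Q_j)\cup\Lambda(P_j)$.}

The interval $W_i$ is not empty, because the $M_j$-branch of $Q_j$ reaches the foot $\sigma_i$ from $M_j$. It is mapped into $M_j$, because $b_i>0$. An orbit in $M_1\cup M_2$ bounces between these two sides until it leaves through $G_1\cup G_2$. Glue the right end of each $G_i$ to the left end of $G_j$, forming a circle. The first return map $R\colon W_1\cup W_2\to G_1\cup G_2$ is increasing and continuous on each $W_i$. It is affine except at the preimages of the gluing points, which correspond to orbits through $P_1$ and $P_2$.

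By Step 3 there is $x_i^-\in W_i$ such that $R(x_i^-)=\sigma_i$ and $\psi((\sigma_i,x_i^-])\subset\Lambda(Q_j)$. The map $R$ keeps the slope $1/w_j$ from $\sigma_i$ until it takes the value $v_i$, or until $W_i$ ends. If this affine piece had no fixed point in $W_i$, all of $W_i$ would be eventually mapped into $\Lambda(Q_j)$. But $\Lambda(P_j)$ contains a left neighbourhood of $v_i$. So there is a fixed point, and $R$ maps an interval $(x_i^-,x_i^+)\subset W_i$ affinely onto $W_i$. It remains to show that $(x_i^+,v_i)\subset\Lambda(P_j)$.

Suppose not. Then $\psi$ sends the first interval of the $M_j$-branch of $P_j$ into $(x_i^+,v_i)$. We show that both walks of $P_j$ have weight less than $\frac12$, contrary to Lemma~\ref{lem:weights}. By Step 2, this holds for every walk passing through $E$, in particular for the $L_j$-walk. So we may assume that the $M_j$-branch avoids $E$. Then $R^m(x)=v_i$ for some $m\ge1$ and some $x\in(x_i^+,v_i)$, where we take left limits, and the orbit of $x$ avoids the intervals $(\sigma_k,x_k^-]$.

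For $y\in W_k$ put $u(y)=y-\sigma_k$. If $y\in(x_k^-,x_k^+]$, then $u(Ry)\le R'(y)u(y)$. If $y>x_k^+$ and $Ry\in W_l$, then $(\sigma_l,Ry)$ is the affine image of a subinterval of $(x_k^+,y)$. Since $x_k^+-\sigma_k>0.64|W_k|$, in this case
\[
u(Ry)\le R'(y)(y-x_k^+)\le0.36\,R'(y)u(y).
\]
The second estimate applies to $y=x$. As $u(R^mx)>u(x)$, we get $1/(R^m)'(x)<0.36$. This number is the weight of the $M_j$-walk if the walk starts from $M_i$. If it starts from $L_i$, the only other side that sees $P_j$, the weight is multiplied by $B_i/C<1/0.8$. In both cases it is less than $\frac12$.

\smallskip
\noindent\emph{Step 5. Conclusion.}

The normal to $E$ at $Q_i$ meets $L_i$ at $q_i=t_i\sin\gamma_i/s_i$. Projecting on the line of $M_j$ gives $B_iv_i=t_j+\sin\gamma_j-t_iC$. Using the identities
\[
\cos\gamma_j-C\cos\gamma_i=\sin c\,\sin\gamma_i,\qquad B_i\cos\gamma_i-s_i\sin c=\cos\gamma_j\cos\theta_i,
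\]
we find
\[
\sum_{i=1}^2B_i\cos\gamma_i\,(v_i-q_i)=\sum_{i=1}^2\frac{\sigma_i}{s_i}\sin\gamma_i\cos\gamma_j>0 .
\]
So $q_i<v_i$ for some $i$. The second interval of the $E$-branch of $Q_i$ has left endpoint $q_i$, and by Step 4 it misses $W_i$. It therefore lies in $(0,\sigma_i)$, and is mapped into $E$ again. By Step 2, the $E$-walk of $Q_i$ has weight less than $\mu/2$. Then $w_i>1-\mu/2$, contrary to Step 3.
\end{proof}

\section{Hexagons}\label{sec:six}

The next proposition completes the proof of Theorem~\ref{th:upper}.

\begin{proposition}
If $P\in\CC_6$, then $n(P)\le5$.
\end{proposition}

\begin{proof}
Suppose that $n(P)=6$. By Lemma~\ref{lem:count}, all vertices are non-acute and solitary. A vertex can be seen only by the two sides at the opposite vertex. Call a vertex \emph{wide} if the exterior angles at it and at its two neighbours have sum greater than $\pi$. Opposite vertices are not both wide, so one of the two alternating triples contains two vertices that are not wide. Label the vertices and sides in cyclic order as
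\[
V_0,\ e_1,\ V_2,\ e_3,\ V_4,\ e_5,\ V_1,\ e_2,\ V_3,\ e_4,\ V_5,\ e_6,
\]
with $V_2$ and $V_5$ not wide. Let $\theta_i\le\pi/2$ be the exterior angle at $V_i$. Define $a_0,\dots,a_5$ by
\[
a_0=\theta_0,\qquad a_1=\pi-\theta_3-\theta_5-\theta_0,\qquad a_{i-1}+a_i=\theta_i\quad(2\le i\le5).
\]
Then $\sum a_i=\pi$ and $\theta_1=a_5+a_0+a_1$. All the $a_i$ are non-negative, except possibly $a_3$. The angle of a step between $e_i$ and $e_{i+1}$, $1\le i\le5$, is $|a_i|$. The remaining possible steps and their angles are
\[
e_2e_6:\ a_0+a_1,\quad e_1e_5:\ a_0+a_5,\quad e_1e_4:\ a_1+a_2+a_3,\quad e_3e_6:\ a_3+a_4+a_5 .
\]
We put $\alpha=a_0+a_1$ and $\beta=a_3+a_4+a_5$, so that $\alpha+\beta+a_2=\pi$.

The labelling has the mirror symmetry $e_i\leftrightarrow e_{7-i}$, so we may assume that $e_2$ sees $V_0$. Since $a_1\ge0$, the near endpoints of the pair $e_1,e_2$ are $V_0$ and $V_3$. Hence $e_1$ does not see $V_3$, and $e_3$ does. It follows that the $e_2$-walk of $V_3$ begins with $e_3\to e_2\to e_6$, and that the points of $e_3$ near $V_4$ are mapped into $e_2$.

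\smallskip
\noindent\emph{Case 1. The points of $e_4$ near $V_3$ are not mapped into $e_5$.}

Then $e_4$ does not see $V_4$, so $e_6$ does. Since $a_5\ge0$, the side $e_5$ does not see $V_0$. Thus $V_0,V_4,V_3$ are seen only by $e_2,e_6,e_3$ respectively. Each of them has a walk beginning with two steps of the cycle $e_2\to e_6\to e_3\to e_2$. For $V_0$ this walk has weight less than $\cos\alpha\cos\beta\le\sin^2(a_2/2)$. For $V_4$ and $V_3$ the corresponding bounds are $\sin^2(\alpha/2)$ and $\sin^2(\beta/2)$.

Say that a walk \emph{turns around} $V_i$ if it goes in two steps from one side at $V_i$ to the other. Its weight is then at most $\cos^2(\theta_i/2)$. We apply Lemma~\ref{lem:weights} to the three vertices.
\begin{itemize}
\item The $e_1$-walk of $V_0$ leaves the pair $e_1,e_2$ by turning around one of the far endpoints $V_1,V_2$. So $\theta_1<a_2$ or $\theta_2<a_2$. As $\theta_2\ge a_2$, we get $\alpha\le\theta_1<a_2$.
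\item Likewise the $e_5$-walk of $V_4$ turns around $V_1$ or $V_5$. As $\theta_1\ge\alpha$, we get $\theta_5<\alpha$.
\item If $a_3<0$, the $e_4$-walk of $V_3$ turns around $V_2$ or $V_5$. As $\theta_5>\beta$, we get $a_2\le\theta_2<\beta<\theta_5$. If $a_3>0$, then $V_3$ is a far endpoint of the pair $e_3,e_4$. By Lemma~\ref{lem:three} the walk begins with $e_3\to e_4\to e_3\to e_2$. So $\theta_3<\beta$, which again says that $a_2<\theta_5$.
\end{itemize}
We have reached the contradiction $a_2<\theta_5<\alpha<a_2$.

\smallskip
\noindent\emph{Case 2. The points of $e_4$ near $V_3$ are mapped into $e_5$.}

Now $a_3>0$. Put
\[
k_i=\cos a_i,\quad k=\cos\alpha,\quad\omega=\cos^2(\theta_1/2),\quad L=\omega k_2k_3k_4<0.347 .
\]
In any walk, replace a step $e_1e_4$ by $e_1e_2e_3e_4$ and a step $e_3e_6$ by $e_3e_4e_5e_6$. This does not decrease the weight. The resulting walks lie in a graph made of three paths from $e_2$ to $e_5$. The paths through $e_1$ and through $e_6$ have weight at most $\omega$. The path through $e_3,e_4$ has weight $k_2k_3k_4$.

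The $e_4$-walk of $V_3$ has weight at most $\max(k_3^2k_4^2,L)$. Its $e_2$-walk has weight at most $\max(k^2k_2^2,L,\omega^2k_2^2)$. The last term can be dropped. Indeed, if $\omega^2k_2^2>L$ and this term is the largest, then both weights are at most $\omega^2k_2^2$. But $\omega^2k_2^2\le\cos^630\dg<\frac12$, because $\theta_1+a_2=\pi-\theta_4\ge\pi/2$. Therefore
\begin{equation}\label{eq:V3}
\max(k^2k_2^2,L)+\max(k_3^2k_4^2,L)\ge1 .
\end{equation}

Suppose first that $\beta\ge\pi/2$. Then there is no step between $e_3$ and $e_6$. So only $e_4$ sees $V_4$, and $e_5$ sees $V_5$. One walk of $V_4$ begins with $e_4\to e_3\to e_2$. The other begins with $e_4\to e_5$, followed by a step to $e_6$ or $e_1$, which has weight at most $k_5$. Hence
\[
\max(k_2^2k_3^2,L)+\max(k_4^2k_5^2,L)\ge1 .
\]
Together with \eqref{eq:V3}, this contradicts Lemma~\ref{lem:trig} for the angles $\alpha,a_2,a_3,a_4,a_5$.

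So $\beta<\pi/2$, and $k^2k_2^2\le\frac14$. Now \eqref{eq:V3} gives
\begin{equation}\label{eq:k}
k_3^2k_4^2>0.653,\qquad\theta_4<52\dg,\qquad a_2=\pi-\theta_1-\theta_4>38\dg,\qquad k_2^2<0.621 .
\end{equation}
If $e_5$ also saw $V_0$, the whole argument would apply to the mirror labelling and give $k_3^2k_2^2>0.653$, contrary to \eqref{eq:k}. So only $e_2$ sees $V_0$.

Neither branch of $V_0$ stays in $e_1\cup e_2\cup e_6$. Indeed, by Lemma~\ref{lem:three}, such a branch would land on $e_2$ between the foot of $V_0$ and $V_1$. It would then drift along the pair $e_1,e_2$ and never cover $V_0$. So, after the replacement above, both walks of $V_0$ visit $e_3$ or $e_5$. The $e_1$-walk has weight at most $\max(k_2^2,\omega^2,L)$. The $e_6$-walk has weight at most $\max(k^2k_2^2,\omega^2,L)$. Hence
\[
\max(k_2^2,\omega^2,0.347)+\max(\omega^2,0.347)\ge1 .
\]
By \eqref{eq:k}, $\omega^2>0.379$, so $\theta_1<77\dg$ and $a_2>51\dg$. Then $k_2^2<\frac12$, so $\omega^2\ge\frac12$ and $\theta_1<66\dg$.

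Put $s=\theta_4<0.908$ and $y=\cos^2(s/2)>0.8$. We have
\[
1-k_3^2k_4^2\ge1-y^2=y\bigl(\tan^2\tfrac s2+\sin^2\tfrac s2\bigr)\ge ys^2/2,\qquad k_2\le s+\theta_1-\pi/2 .
\]
By \eqref{eq:V3}, either $k_2^2\ge0.4s^2$ or $\omega k_2\ge s^2/2$. The first fails because $k_2\le s-0.41\le0.55s$. The second, together with $s^2/2\ge\omega s-\omega^2/2$, gives $\theta_1+\frac12\cos^2(\theta_1/2)\ge\pi/2$. The left side increases with $\theta_1$ and is less than $1.51$ at $66\dg$. This is the final contradiction.
\end{proof}

\section{Polygons with Many Ergodic Components}\label{sec:examples}

In this section no two sides of a polygon are parallel or perpendicular. At a vertex we allow both one-sided limits as values of $\psi$.

A closed arc $J$ is a \emph{trap} if every orbit starting in $J$ returns to $\intr J$ within a bounded time. Several traps are \emph{independent} if no orbit starting in one of them meets another. Their forward orbits are then disjoint compact sets, and each contains an attractor by Theorem~\ref{th:LY}. So $k$ independent traps give $n(P)\ge k$.

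Independent traps persist if the vertices are moved slightly or a side is bent slightly. This is because orbits of bounded length of the perturbed polygons accumulate only on orbits of $\psi_P$.

\begin{defn}
A polygon is \emph{$k$-good} if it has $k$ independent traps, and a periodic orbit of even minimal period and multiplier less than $2$ that avoids the vertices and the traps.
\end{defn}

\subsection{Bending a side}

The following construction is modelled on the bifurcation of doubling orbits in~\cite[Section 5]{DLDG14}. Here the vertex is created by the perturbation, and the bound on the multiplier is what makes the new interval invariant.

\begin{lemma}\label{lem:bend}
Arbitrarily close to a $k$-good $d$-gon there is a $(k+1)$-good convex $(d+1)$-gon with the same number of acute angles.
\end{lemma}

\begin{proof}
Let $p$ be a point of the periodic orbit, with period $m$ and multiplier $\lambda\in(1,2)$. Take the point $q=p+a\eps$ on the same side, where $a$ is a constant. Turn the two parts of this side inwards about $q$, each by the angle $\eps$. Let $x$ be arc length measured from $q$. For $x=O(\eps)$,
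\[
\psi^m(x)=\lambda x+\eps\bigl((\lambda-1)a+a_\pm\bigr)+O(\eps^2)\qquad(\pm x>0),
\]
with constants $a_\pm$ independent of $a$. The two normals at $q$ make the angle $2\eps$, and each leans towards the other part of the side. Since $m$ is even, this gives $a_->a_+$.

Choose $a=-(a_-+a_+)/(2(\lambda-1))$ and put $x=\eps(a_--a_+)y/2$. Then $\psi^m$ becomes $y\mapsto\lambda y-\sgn y+O(\eps)$. If $1<r<1/(\lambda-1)$, the interval $|y|\le r$ is a trap. Outside it, near $y=1/(\lambda-1)$, there is a point of period $m$ whose multiplier is $\lambda+O(\eps)$. The orbits of this trap and of this point stay close to the orbit of $p$. They therefore avoid the orbits of the old traps.
\end{proof}

\subsection{A triangle and a heptagon}

Both examples come from the renormalization of symmetric Lorenz maps~\cite{Parry}, which was applied to regular polygons in~\cite{DLDG14}.

\begin{lemma}\label{lem:seeds}
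A sufficiently flat isosceles triangle is $1$-good. The regular heptagon is $7$-good.
\end{lemma}

\begin{proof}
Take a triangle of height $1$ whose base angles have small tangent $a$, and put $\lambda=1+a^2$. In the coordinate centred at the midpoint of the base, $\psi^2(y)=\lambda y-a\sgn y$. Let $q=a/(\lambda+1)$. For $|y|\le q$ we have $\psi^4(y)=q\sgn y+\lambda^2(y-q\sgn y)$, and $\lambda^2<2$. So $[-r,r]$ is a trap for $r$ slightly less than $q$, and $q$ is the required periodic point.

For the heptagon, use the coordinate $y\in(-\frac12,\frac12)$ on each side, and put $a=1/\cos(\pi/7)$. The slap map sends $y$ to $\frac12\sgn y-ay$ and adds $3\sgn y$ to the index of the side. Let $q=(a-1)/(2a^2+2)$. For $0<y<q$, the first three images of $y$ have signs $+,-,-$ and absolute values greater than $q$. The fourth image is $q+a^4(y-q)$, on the original side. The case $y<0$ is symmetric. Since $a^4<2$, the seven intervals $[-r,r]$ with $r$ slightly less than $q$ are independent traps. Again $q$ is the required periodic point.
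\end{proof}

\subsection{A thin hexagon}

\begin{proposition}\label{pr:hexagon}
There is a $5$-good convex hexagon with one acute angle.
\end{proposition}

\begin{proof}
For small $\eps>0$ consider the hexagon
\[
\{(\eps X,y):\ X\ge0,\ -\eps^2g_-(X)\le y\le1+\eps^2g_+(X)\},
\]
where $g_\pm$ are concave and piecewise affine, with $g_\pm(0)=0$. It has a vertical side $E$ with endpoints $Q_-=(0,0)$ and $Q_+=(0,1)$. The top sides $T_1,T_2$ and the bottom sides $U_1,U_2,U_3$ are given by
\[
\begin{array}{c|ccccc}
\text{side}&T_1&T_2&U_1&U_2&U_3\\ \hline
X&(0,t)&X>t&(0,4.6)&(4.6,s)&X>s\\
g_\pm'&1.7&-b&c&-0.7&-b'
\end{array}
\]
The parameters $(b,b',c,t,s)=(12.3,\,13.7,\,2.3,\,12.3,\,13.7)+O(\eps^2)$ are fixed below. The only acute angle is between $T_2$ and $U_3$.

A step between the top and the bottom, starting from a side with $g_\pm'=u$, has the exact form
\begin{equation}\label{eq:step}
X'=X+u\bigl(1+\eps^2(g_++g_-)\bigr).
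\end{equation}
Here $g_+$ is evaluated at the upper end of the chord and $g_-$ at the lower end. If the side reached has $g_\mp'=u'$, the angle of the step is $\eps|u+u'|+O(\eps^3)$.

\smallskip
\noindent\emph{The slow returns.} For $\eps=0$, the points of the top with $12<X<13$ are periodic under \eqref{eq:step}, with the following itineraries. The last column is $m_i=\frac12\sum(u+u')^2$.
\[
\begin{array}{c|c|l|c}
i&X&\text{itinerary}&m_i\\ \hline
1&(12,\,12.3)&T_1U_3T_1U_1(T_1U_2)^8&168\\
2&(12.3,\,12.9)&T_2U_1T_1U_1(T_1U_2)^6&164\\
3&(12.9,\,13)&T_2U_1(T_1U_2)^{10}&152
\end{array}
\]
For $\eps>0$, the return map along the $i$-th itinerary is therefore
\[
F_i(X)=X+\eps^2m_i(X-p_i)+O(\eps^4).
\]
Adding $\eps^2(\delta_1,\delta_2,\delta_3)$ to $(b,b',c)$ adds $\eps^2$ times $\delta_3-\delta_2$, $2\delta_3-\delta_1$ and $\delta_3-\delta_1$ to $F_1,F_2,F_3$. These three linear forms are independent, so we can arrange that
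\[
p_1=12.15,\qquad p_2=12.8,\qquad p_3=12.95 .
\]
Changes of order $\eps^2$ in $t$ and $s$ affect only the error terms.

Let $z_1\approx12$ be the point of $T_1$ with $\psi^2(z_1)=Q_+$. Let $z_2\approx12.3$ be the foot of $Q_-$ on $T_2$. Let $z_3\approx13$ be the point of $T_2$ whose last visit to the bottom, along the third itinerary, is at the vertex $X=s$. Put
\begin{gather*}
K=12.3\cdot13.7=168.51,\qquad\kappa=1/137,\\
\sigma=(0.9999-\kappa)K,\qquad\sigma'=0.999K .
\end{gather*}
Choose $t$ and $s$ so that $t=z_2-\sigma\eps^2$ and $s=\psi(z_1)-\sigma'\eps^2$.

\smallskip
\noindent\emph{The returns through $E$.} We have $g_+(12.3)=20.91+O(\eps^2)$ and $g_-(13.7)=4.21+O(\eps^2)$. In (a) and (b) the values of $X$ are given up to $O(\eps^2)$, and the heights up to $O(\eps^4)$.
\begin{itemize}
\item[(a)] Let $0\le\xi\le\sigma$. The point $z_2-\xi\eps^2$ of $T_2$ goes to $E$ at height $\xi\eps^2/12.3$. It goes next to $U_3$ at $14+\kappa+\xi/K$, and then to $T_1$ at $0.3+\kappa+\xi/K$.
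\item[(b)] Let $0\le\xi\le\sigma'$. The point $\psi(z_1)-\xi\eps^2$ of $U_3$ goes to $E$ at height $1-\xi\eps^2/13.7$. It goes next to $T_2$ at $14+\xi/K$, and then to $U_1$ at $1.7+\xi/K$. This is also the image of the point $\xi/K$ of $T_1$.
\end{itemize}
A point of $T_1$ with $0\le X<2$ advances by $4$ through $U_1$, and then by unit steps through $U_2$. So it reaches $12+\{X\}$, up to $O(\eps^2)$, where $\{X\}$ is the fractional part.

At $\xi=0$ in (b) we need one more order. The normal to $E$ at $Q_+$ meets $T_2$ at $t(1+1.7/b)$, and
\[
t=b(1+20.91\eps^2)-\sigma\eps^2+O(\eps^4).
\]
Compare the next point of this orbit, on $U_1$, with the point where the normal to $T_1$ at $Q_+$ meets $U_1$. By \eqref{eq:step} and $g_-(1.7)=3.91+O(\eps^2)$, the first exceeds the second by
\[
14\eps^2\bigl(20.91-3.91-\sigma/12.3\bigr)+O(\eps^4).
\]
This is positive, because $\sigma/12.3<13.6$. By monotonicity, the orbits in (b) return to the right of $F_1(z_1)$.

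\smallskip
\noindent\emph{The traps.} Consider the following arcs of the top:
\begin{gather*}
J_1=[z_1-25.22\eps^2,\,12.1499],\qquad J_2=[12.1501,\,t+25.22\eps^2],\\
J_3=[z_2-82.5\eps^2,\,12.799],\qquad J_4=[12.85,\,12.925],\\
J_5=[12.951,\,z_3+7.7\eps^2].
\end{gather*}
They are disjoint, since $25.22+82.5<\sigma$. Up to $O(\eps^4)$,
\begin{gather*}
F_1(z_1)=z_1-25.2\eps^2,\qquad F_1(t)=t+25.2\eps^2,\\
F_2(z_2)=z_2-82\eps^2,\qquad F_3(z_3)=z_3+7.6\eps^2 .
\end{gather*}
Each $F_i$ moves points away from $p_i$. Hence every point of $J_l$ that follows one of the three itineraries returns to $\intr J_l$. This settles $J_4$. The remaining points form four short end pieces.
\begin{itemize}
\item Those of $J_1$ follow (b) with $\xi\le25.22+O(\eps^2)$. They return between $F_1(z_1)$ and $12.1497$.
\item Those of $J_2$ follow (a) with $\sigma-25.22\le\xi\le\sigma$. They return in $(12.1502,\,12.29995)$.
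\item Those of $J_3$ follow (a) with $\xi\le82.5$. They return in $(12.307,\,12.797)$.
\item Those of $J_5$ follow the third itinerary until their last visit to the bottom, which is on $U_3$. They then follow (b) with $\sigma'-7.7+O(\eps^2)\le\xi\le\sigma'$, and return in $(12.953,\,12.9991)$.
\end{itemize}
So the five arcs are traps.

Before returning, these orbits keep a distance of order one from the arcs, with a single exception. The orbits from $J_5$ pass to the left of $z_1$, but at a distance greater than $160\eps^2$, so they miss $J_1$. Hence the traps are independent. Finally, the fixed point of $F_2$ near $12.8$ has period $16$ and multiplier $1+O(\eps^2)$. Its orbit avoids the vertices and the traps.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Applying Lemma~\ref{lem:bend} repeatedly to the heptagon, the hexagon and the triangle, we obtain:
\begin{itemize}
\item for every $d\ge7$, a $d$-good $d$-gon;
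\item for every $d\ge6$, a $(d-1)$-good $d$-gon with one acute angle;
\item for every $k\ge1$, a $k$-good $(k+2)$-gon with two acute angles.
\end{itemize}
In each case the number of independent traps equals the number of non-acute vertices, and this persists for nearby polygons. By Lemma~\ref{lem:count}, this number is $n(P)$.

It remains to treat $k<d-2$. Take the $(k+2)$-gon above, close to the flat triangle, and let $O$ be one of its acute vertices. The only chords ending near $O$ start on the two sides at $O$. Let $f$ be the coordinate along the inner bisector at $O$. It increases strictly along every chord starting on these two sides. For small $\delta$, the set $Z=\partial P\cap\{f<\delta\}$ misses the orbits of the traps, and $f$ increases along every chord ending in $Z$.

Cut off the corner at $O$, inside $\{f<\delta\}$, by a convex polygonal line, so that the new polygon has $d$ sides. The inner normals of the new sides lie between those of the two old sides at $O$. So $f$ still increases along every chord ending in $Z$, and the same is true for all nearby $d$-gons. By Poincar\'e recurrence, no acip gives mass to $Z$. The $k$ traps persist, and exactly $k$ non-acute vertices lie outside $Z$. By Lemma~\ref{lem:count}, all these $d$-gons have $n(P)=k$. \qed

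\end{document}
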